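\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[total={6.25truein,9truein},centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
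\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ok}{\overline{k}}
\newcommand{\oK}{\overline{K}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\pd}{\partial}
\newcommand{\tr}{{\mathsf{T}}}
\newcommand{\power}[2]{{#1[\![#2]\!]}}
\newcommand{\laurent}[2]{{#1(\!(#2)\!)}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
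\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Hyperderivatives of periods of semisimple $t$-modules]{Algebraic relations among hyperderivatives of periods and logarithms of semisimple Anderson $t$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a semisimple uniformizable abelian $t$-module over a separable closure of $\FF_q(\theta)$, in characteristic $p$. We show that its field of periods and quasi-periods is generated by $p^e$-th powers, for various $e$, of numbers whose hyperderivatives are all algebraically independent. This gives the exact transcendence degree of the hyperderivatives up to any order, with no assumption on Galois representations. We describe the exponents through the root datum and the Hodge cocharacters of the Galois group, and we extend the computation to logarithms and quasi-logarithms. For an arbitrary finite family of Drinfeld modules the result is a closed formula, which exhibits relations that do not occur for a single module. Semisimplicity cannot be dropped.
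\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's period conjecture predicts that the periods and quasi-periods of an abelian variety over $\overline{\QQ}$ generate a field whose transcendence degree is the dimension of the Mumford--Tate group. Chudnovsky proved this for elliptic curves with complex multiplication, and it is open for the other elliptic curves. For Anderson's $t$-modules \cite{And86} the analogous statement is a theorem of Papanikolas \cite{Pap08}, based on \cite{ABP04}. Chang and Papanikolas \cite{CP12} used it to find the algebraic relations among the periods and logarithms of a Drinfeld module.

Periods in positive characteristic are functions of a variable $\theta$, so one can also ask about their hyperderivatives. Denis \cite{Den00} and Maurischat \cite{Mau22} did so for the Carlitz period. Namoijam \cite{Nam} treated a Drinfeld module of rank $r$ over $\FF_q(\theta)^\sep$ whose field of endomorphisms is separable of degree $s$, together with $w$ logarithms that are independent over that field modulo periods. She proved that the hyperderivatives of order at most $n$ of the periods, quasi-periods, logarithms and quasi-logarithms have transcendence degree $(n+1)(r^2/s+rw)$.

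Namoijam and Papanikolas \cite[Question~1]{NP} raised the same problem for general $t$-modules. The closest result to ours is due to Maurischat and Namoijam \cite[\S1.2]{MN26}. They show that if some $\mathfrak{p}$-adic Galois representation has open image in the motivic Galois group, then passing to order $n$ multiplies the transcendence degree of the periods and quasi-periods by $n+1$. They apply this to several Drinfeld modules whose torsion fields satisfy a linear disjointness condition, and they leave logarithms open \cite[\S1.3]{MN26}. Tensor powers of rank one Drinfeld modules, for which openness can fail, are studied in \cite{GHT26}. Certain multiple zeta values are studied in \cite{Mat24}.

In this paper we treat all semisimple $t$-modules, including their logarithms. We make no assumption on Galois representations, and we find that the factor $n+1$ is not always the right one.

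\subsection{Hyperderivatives of periods and logarithms of \texorpdfstring{$t$}{t}-modules}

Let $q$ be a power of a prime $p$, let $k=\FF_q(\theta)$ and $k_\infty=\laurent{\FF_q}{1/\theta}$, and let $\KK$ be the completion of an algebraic closure of $k_\infty$. The fields $\ok$, $k^\sep$ and $k_\infty^\sep$ are taken inside $\KK$. The operators $\pd_\theta^j(\theta^m)=\binom{m}{j}\theta^{m-j}$ extend to $k_\infty^\sep$. Put $\bA=\FF_q[t]$ and $\bk=\FF_q(t)$. The letter $Q$, with or without decoration, always denotes a power of $p$, possibly $1$.

By a \emph{$t$-module} $E=(\GG_a^{\dim E},\phi)$ we mean a uniformizable, abelian and $\bA$-finite Anderson $t$-module. It has a period lattice $\Lambda_E$, a $t$-motive $M_E$ and a Galois group $\Gamma_E$ over $\bk$. We put $\End^0(E)=\bk\otimes_{\bA}\End_{\ok}(E)$. We call $E$ \emph{simple} or \emph{semisimple} if $M_E$ is so.

Let $E$ be defined over $k^\sep$. A \emph{logarithm} is a vector $u$ with $\Exp_E(u)\in E(k^\sep)$. For a biderivation $\delta$ over $k^\sep$, with quasi-periodic function $\rF_\delta$, we then have $\rF_\delta(u)\in k_\infty^\sep$. These values are the quasi-logarithms of $u$. Up to algebraic summands they include the tractable coordinates of $u$, and hence $u$ itself when $E$ is a Drinfeld module. For a finite set $\cL$ of logarithms and $n\geq0$ we define
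\[
\cK_n(E,\cL)=\ok\bigl(\pd_\theta^j\rF_\delta(u)\ :\ 0\leq j\leq n,\ u\in\Lambda_E\cup\cL,\ \delta\text{ defined over }k^\sep\bigr),
\]
and we write $\cK_n(E)$ when $\cL$ is empty. By \cite{Pap08}, $\cK_0(E)$ has transcendence degree $\dim\Gamma_E$. Our first result determines all algebraic relations among the hyperderivatives of the periods and quasi-periods.

\begin{theorem}\label{T:A}
Let $E$ be a semisimple $t$-module over $k^\sep$, and let $d=\dim\Gamma_E$. There are $y_1,\dots,y_d\in k_\infty^\sep$ and powers $Q_1,\dots,Q_d$ of $p$ with the following properties.
\begin{enumerate}
\item[(a)] The numbers $\rF_\delta(\lambda)$, $\lambda\in\Lambda_E$, generate over $k^\sep$ the field $k^\sep(y_1^{Q_1},\dots,y_d^{Q_d})$.
\item[(b)] The numbers $\pd_\theta^j(y_i)$, for $1\leq i\leq d$ and $j\geq0$, are algebraically independent over $\ok$.
\item[(c)] For every $n\geq0$,
\[
\trdeg_{\ok}\cK_n(E)=\sum_{i=1}^d\left\lceil\frac{n+1}{Q_i}\right\rceil .
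\]
\end{enumerate}
\end{theorem}

In particular the transcendence degree is $(n+1)d$ for all $n$ if and only if it is $2d$ for $n=1$.

Two notions are needed to describe the $Q_i$. The \emph{level} of a simple $t$-motive $S$ is the supremum of the $Q$ for which some $S^{\oplus m}$, $m\geq 1$, can be defined by a matrix over $\ok(t^Q)$. Next, if $E$ is semisimple and the center of $\End^0(E)$ is separable over $\bk$, then $\Gamma_E$ is reductive. In that case the behavior of $M_E$ at $t=\theta$ defines a finite set of \emph{Hodge cocharacters} $\mu$ of a maximal torus $T$ (see \S\ref{S:Lattices}).

\begin{theorem}\label{T:B}
In Theorem~\ref{T:A}, suppose that the center of $\End^0(E)$ is separable over $\bk$. There is an isogeny $\varphi:\tG\to\Gamma_E$ of reductive groups over $\bk^\sep$ such that, for every $n$, the Galois group of the $n$-th prolongation of $M_E$ is the image of the $n$-th jet group of $\tG$. For a root $\alpha$ of $\Gamma_E$, let $Q_\alpha$ be the degree of $\varphi$ on the corresponding root group.
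\begin{enumerate}
\item[(a)] The subgroup $\sum_\alpha\ZZ Q_\alpha\alpha^\vee+\sum_\mu\ZZ\mu$ of $X_*(T)$ has finite index. The list $Q_1,\dots,Q_d$ consists of the $p$-parts of its elementary divisors and of the numbers $Q_\alpha$, one for each root.
\item[(b)] If $M_E$ is a direct sum of pure $t$-motives and $(\rd\phi_t-\theta)^{p-1}=0$, then every $Q_\alpha$ equals $1$.
\item[(c)] In general, the simple $t$-motive with extreme weight $\alpha$ has level $Q_\alpha$ if $p$ is odd, and level $Q_\alpha$ or $2Q_\alpha$ if $p=2$.
\end{enumerate}
\end{theorem}

We call a simple $t$-motive or $t$-module \emph{primitive} if it has level $1$ and the center of its endomorphism algebra is separable over $\bk$. Every simple $t$-module over $k^\sep$ of dimension prime to $p$ is primitive (Lemma~\ref{L:Primitive}).

\begin{theorem}\label{T:C}
Let $E_1,\dots,E_\ell$ be pairwise non-isogenous primitive $t$-modules over $k^\sep$, of ranks $r_1,\dots,r_\ell$. Let $\cL_i$ be a finite set of logarithms of $E_i$, and let $w_i$ be the dimension over $\End^0(E_i)$ of its span in $\Lie E_i(\KK)/\bk\Lambda_{E_i}$. Put $E=\prod E_i$ and $\cL=\bigcup\cL_i$. Then for every $n\geq0$,
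\[
\trdeg_{\ok}\cK_n(E,\cL)=\trdeg_{\ok}\cK_n(E)+(n+1)\sum_{i=1}^{\ell}r_iw_i .
\]
\end{theorem}

For arbitrary simple $E_i$, the last term is replaced by the rank of an explicit system of linear forms (Proposition~\ref{P:General}). For Drinfeld modules everything can be evaluated.

\begin{corollary}\label{C:D}
Let $\rho_1,\dots,\rho_\ell$ be pairwise non-isogenous Drinfeld modules over $k^\sep$, and let $r_i$, $\cL_i$, $w_i$, $E$ and $\cL$ be as in Theorem~\ref{T:C}. The fraction field $K_i\subset\ok$ of $\End(\rho_i)$ is separable over $k$; let $s_i=[K_i:k]$. Let $k'/k$ be a finite Galois extension containing all the $K_i$. Let $B$ be the matrix with rows indexed by $\gamma\in\Gal(k'/k)$ and columns indexed by the pairs $(i,\kappa)$, $\kappa\in\Hom_k(K_i,k')$, whose entry is $1$ if $\gamma|_{K_i}=\kappa$ and $0$ otherwise. Let $Q_1,\dots,Q_b$ be the $p$-parts of the non-zero elementary divisors of $B$. Then for every $n\geq0$,
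\[
\trdeg_{\ok}\cK_n(E,\cL)=(n+1)\sum_{i=1}^{\ell}\Bigl(\frac{r_i^2}{s_i}-s_i+r_iw_i\Bigr)+\sum_{j=1}^b\left\lceil\frac{n+1}{Q_j}\right\rceil .
\]
\end{corollary}

For $\ell=1$ we have $b=s_1$ and all $Q_j=1$, which gives the main theorems of \cite{Nam}. For $n=0$ and modules with complex multiplication, compare \cite{BCPW} and \cite{CG25}. In every characteristic there are families with some $Q_j>1$ (Example~\ref{Ex:Plane}). We also remove both separability hypotheses from the theorems of \cite{Nam} (Corollary~\ref{C:Insep}).

Theorem~\ref{T:A} is false without semisimplicity: the transcendence degree can equal $(n+1)d$ up to any prescribed order and be smaller later (Example~\ref{Ex:NonSS}). We obtain a formula for a class of non-semisimple $t$-motives (Theorem~\ref{T:Filtered}), but not for all of them.

\subsection{Remarks on the method and the structure of the paper}

As in \cite{Nam} and \cite{MN26}, the task is to compute the Galois groups of Maurischat's prolongations \cite{Mau18}. The upper bound by jet groups is in \cite{MN26}. We do not use Galois representations. Instead we observe that the Galois group of the $(Q-1)$-st prolongation descends to a smooth subgroup of the Weil restriction of $\Gamma_E$ from $\bk$ to $\FF_q(t^Q)$. We determine this subgroup from its root groups and from the singularity of the difference equation at $t=\theta$.

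Several ingredients come from earlier work. Subgroups of inseparable Weil restrictions are studied by Pink \cite{Pin04} and by Conrad, Gabber and Prasad \cite{CGP}, and our rank one computation is of the kind found in \cite[\S7.1]{CGP}. The model in characteristic zero is Cassidy's theorem \cite{Cas89}. The lattice at $t=\theta$ and its cocharacters belong to Pink's Hodge theory \cite{Pin97}, \cite{HJ20}. The finite quotient in Theorem~\ref{T:B}(a) is analogous to the obstruction to Hodge maximality in \cite{CM20}. The pushout argument in \S\ref{S:Ext} follows \cite{CP12}.

The sections are arranged as follows.
\begin{itemize}
\item In \S\ref{S:Prelim} we set up $t$-motives, Hodge cocharacters and restriction of coefficients.
\item In \S\ref{S:RAT} we express the transcendence degrees above as dimensions of Galois groups.
\item In \S\ref{S:Periods} we prove Theorems~\ref{T:A} and~\ref{T:B}.
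\item In \S\ref{S:Logs} we prove Theorem~\ref{T:C} and its extension to arbitrary simple factors.
\item In \S\ref{S:Drinfeld} we treat Drinfeld modules and give the two examples.
\end{itemize}

\section{Preliminaries}\label{S:Prelim}

\subsection{Notation}

Let $\TT\subset\power{\KK}{t}$ be the Tate algebra and $\LL$ its fraction field. For $f=\sum a_jt^j$ put $f^{(i)}=\sum a_j^{q^i}t^j$ and $\sigma f=f^{(-1)}$. We write
\[
K=\bk^\sep,\qquad z=t-\theta,\qquad O=\power{\ok}{z},\qquad \cA=\ok\otimes_{\FF_q}\bk .
\]
Thus $\cA\subset O$ is the ring of rational functions whose finite poles lie in $\overline{\FF}_q$.

For a ring $R$, the symbol $R^Q$ denotes the subring of $Q$-th powers. Each of the rings $R=\bk$, $K$, $\ok(t)$, $\LL$, $O$, $\laurent{\ok}{z}$ satisfies $R=\bk\otimes_{\bk^Q}R^Q$ and has a Taylor homomorphism
\[
D_n:R\to R[\epsilon]/(\epsilon^{n+1}),\qquad D_n(f)=\sum_{j\leq n}\pd_t^j(f)\,\epsilon^j .
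\]
If $f=\sum_{0\leq l<Q}t^lf_l^Q$, then
\begin{equation}\label{E:Components}
\pd_t^{iQ+j}(f)=\sum_{0\leq l<Q}\binom{l}{j}t^{l-j}\,\pd_t^i(f_l)^Q\qquad(i\geq0,\ 0\leq j<Q).
\end{equation}
We often use that the rational points of a smooth variety over a separably closed field are Zariski dense.

\subsection{\texorpdfstring{$t$}{t}-motives and their Galois groups}

A \emph{pre-$t$-motive} is a finite dimensional $\ok(t)$-vector space $M$ with a bijective $\sigma$-linear operator $\sigma$. In a basis it is a space of row vectors, with $\sigma\bv=\bv^{(-1)}\Phi$ for some $\Phi\in\GL_r(\ok(t))$. It is \emph{rigid analytically trivial} if $\Psi^{(-1)}=\Phi\Psi$ for some $\Psi\in\GL_r(\LL)$. The rows of $\Psi^{-1}$ then form a $\bk$-basis of $M^B=(\LL\otimes M)^\sigma$.

A \emph{model} of $M$ is a $\ok[t]$-lattice $\cM$ with $(\sigma\cM)[1/z]=\cM[1/z]$. In this paper a \emph{$t$-motive} is a rigid analytically trivial pre-$t$-motive that has a model. This class is closed under sums, tensor products, duals and subquotients. The Tannakian category $\cT_M$ generated by $M$ is equivalent, through $N\mapsto N^B$, to the category of representations of an algebraic $\bk$-group $\Gamma_M$.

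\begin{theorem}[{Papanikolas \cite[\S4 and Thm.~5.2.2]{Pap08}}]\label{T:Pap}
Let $M$, $\Phi$, $\Psi$ be as above.
\begin{enumerate}
\item[(a)] The group $\Gamma_M$ is the smallest closed $\bk$-subscheme of $\GL_r$ containing the point $\widetilde{\Psi}=(\Psi\otimes1)^{-1}(1\otimes\Psi)$, which has coordinates in $\LL\otimes_{\ok(t)}\LL$. It is smooth and geometrically connected, of dimension $\trdeg_{\ok(t)}\ok(t)(\Psi)$.
\item[(b)] If $\Phi\in\Mat_r(\ok[t])$, $\det\Phi=cz^s$ with $c\in\ok^\times$, and $\Psi\in\GL_r(\TT)$, then $\trdeg_{\ok}\ok(\Psi(\theta))=\dim\Gamma_M$.
\end{enumerate}
\end{theorem}

We apply (b) only to iterated extensions of the trivial object $\one$ and of motives of $t$-modules. These lie in the category for which (b) is stated in \cite{Pap08}, by the argument of \cite[Prop.~6.1.3]{Pap08}.

If $M$ is semisimple and $\End(M)$ has separable center, then $\oK\otimes M^B$ is a faithful semisimple representation. Hence $\Gamma_M$ is reductive in that case.

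\subsection{Lattices at \texorpdfstring{$t=\theta$}{t=theta} and Hodge cocharacters}\label{S:Lattices}

Let $P$ be the matrix of a morphism $N\to N'$ of $t$-motives in bases of models, so that $P^{(-1)}\Phi'=\Phi P$. For $c\neq\theta$, this shows that $P$ has a pole at $c$ if and only if it has one at $c^q$. A finite pole outside $\overline{\FF}_q$ would therefore give infinitely many, so $P$ has entries in $\cA$. Consequently
\[
\omega_0(N)=O\otimes_{\ok[t]}\cN,\qquad\omega_1(N)=O\otimes_{\ok[t]}\sigma\cN
\]
are lattices in $\laurent{\ok}{z}\otimes N$ that are functorial and independent of the model $\cN$. Models induce models on subquotients, so $\omega_0$ and $\omega_1$ are exact tensor functors. The \emph{degree} of $N$ is the sum of the exponents of the elementary divisors of $\omega_1(N)$ relative to $\omega_0(N)$.

Let $G=\Gamma_M$. The tensor isomorphisms $O\otimes_\bk(\,\cdot\,)^B\to\omega_i$ on $\cT_M$ form a $G$-torsor over $O$ \cite[Thm.~3.2]{DM82}. Since $G$ is smooth, this torsor has a section $\eta_i$. We call
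\[
g=\eta_0^{-1}\eta_1\in G(\laurent{\ok}{z})
\]
a \emph{local element} of $M$. Its double coset under $G(O)$ is well defined. For $N\in\cT_M$, the map $\eta_0$ carries the lattices $O\otimes N^B$ and $g(O\otimes N^B)$ to $\omega_0(N)$ and $\omega_1(N)$.

Suppose that $G$ is reductive. Let $T\subset G$ be a maximal torus, with Weyl group $W$ and cocharacter group $X_*(T)$ over $K$. By Hensel's lemma there are $\bk$-embeddings $\iota:K\to O$. For each of them the Cartan decomposition gives
\[
g\in G(O)\,\mu(z)\,G(O)\qquad\text{for some }\mu\in X_*(T).
\]
The cocharacters $\mu$ that arise in this way, as $\iota$ varies, are the \emph{Hodge cocharacters}. They form a finite set, stable under $W$ and $\Gal(K/\bk)$.

At $t=\infty$ we use the Dieudonn\'e--Manin classification of $\laurent{\ok}{1/t}\otimes N$ \cite[App.~B]{Lau96}. It attaches to $N$ a multiset of rational \emph{slopes}, with denominators at most $\dim N$, compatibly with exact sequences, tensor products and duals. All slopes vanish if and only if there is a $\power{\ok}{1/t}$-lattice $\cN_\infty$ with $\sigma\cN_\infty=\cN_\infty$. A $t$-motive with only one slope is \emph{pure}.

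\begin{lemma}\label{L:Lang}
If $\omega_0(N)=\omega_1(N)$ and all slopes of $N$ vanish, then $N$ is a direct sum of copies of $\one$.
\end{lemma}

\begin{proof}
A model satisfies $\sigma\cN=\cN$. So $\sigma$ acts bijectively on the finite dimensional $\ok$-space $\cN\cap t^j\cN_\infty$, which spans $N$ for large $j$. By Lang's theorem this space has a basis fixed by $\sigma$.
\end{proof}

\begin{lemma}\label{L:Coset}
Suppose that $\Phi$ is written in a basis of a model and that $\Psi$ is analytic and invertible on the disc $|t|\leq|\theta|$. Then $\Psi(\theta)\in a\,G(\KK)$ for some $a\in\GL_r(\ok)$, where $\KK$ is a $\bk$-algebra through $t\mapsto\theta$.
\end{lemma}

\begin{proof}
The tensor isomorphisms from $\ok(t)\otimes(\,\cdot\,)^B$ to the forgetful functor form a $G$-torsor inside $\GL_r$ over $\ok(t)$. One point of it has matrix $\Psi^{-1}$. Another is $\eta_0$, with matrix $a(z)^{-1}\in\GL_r(O)$, say. Expanding $\Psi$ at $\theta$, we find that $a(z)^{-1}\Psi$ lies in $G(\laurent{\KK}{z})\cap\GL_r(\power{\KK}{z})=G(\power{\KK}{z})$. Now set $z=0$.
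\end{proof}

\subsection{Prolongations and restriction of coefficients}\label{S:Res}

For an affine scheme $X$ over $\bk$ or $K$, the \emph{jet scheme} is defined by $J_nX(R)=X(R[\epsilon]/(\epsilon^{n+1}))$, where the base field acts through $D_n$. The $n$-th \emph{prolongation} $\rP_nM$ is the $t$-motive with matrices $D_n(\Phi)$ and $D_n(\Psi)$, regarded as block matrices of size $(n+1)r$ \cite{Mau18}. Put $G=\Gamma_M$ and $G_n=\Gamma_{\rP_nM}\subset J_n\GL_r$. By Theorem~\ref{T:Pap}(a), the truncation maps $G_n\to G_{n-1}$ are surjective and
\begin{equation}\label{E:DimGn}
\dim G_n=\trdeg_{\ok(t)}\ok(t)\bigl(\pd_t^j\Psi:j\leq n\bigr).
\end{equation}

The $Q$-th power map commutes with $\sigma$ and carries $(\bk,\ok(t),\LL,z)$ isomorphically to $(\bk^Q,\ok(t^Q),\LL^Q,z^Q)$. So everything above applies to \emph{$t^Q$-motives}. Raising the entries of $\Phi$ and $\Psi$ to the $Q$-th power gives a $t^Q$-motive $M^{[Q]}$, and we put
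\[
\Fr_Q^*M=\ok(t)\otimes_{\ok(t^Q)}M^{[Q]} .
\]
By Theorem~\ref{T:Pap}(a), the Galois group of $\Fr_Q^*M$ is the base change of $G$ along the $Q$-th power map of $\bk$. The functor $\Fr_Q^*$ multiplies by $Q$ both the slopes and the exponents of the elementary divisors of $(\omega_0,\omega_1)$.

In the other direction, $M$ regarded as a vector space over $\ok(t^Q)$ is a $t^Q$-motive $\Res_QM$, with the same $M^B$, $\omega_0$ and $\omega_1$. Any $\sigma$-stable $\ok(t^Q)$-form of $M$ is a subobject of $\Res_QM$, hence a $t^Q$-motive. So a simple $t$-motive $S$ has level at least $Q$ exactly when some $S^{\oplus m}$ is of the form $\Fr_Q^*S'$.

Let $H_Q$ be the Galois group of $\Res_QM$, which is a group over $\bk^Q$, and put
\[
\Delta_Q=H_Q(K^Q).
\]
Let $\rR_Q$ denote Weil restriction from $\bk$ to $\bk^Q$, or from $K$ to $K^Q$. For a $\bk$-algebra $R$ we have $\bk\otimes_{\bk^Q}R=R[\epsilon]/(\epsilon^Q)$ with $\epsilon=t\otimes1-1\otimes t$. Hence $\rR_Q(X)\times_{\bk^Q}\bk=J_{Q-1}X$. Under this identification, for $R=K$, $\LL$ or $\laurent{\ok}{z}$, a point $x\in X(R)=\rR_Q(X)(R^Q)$ becomes $D_{Q-1}(x)$.

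\begin{proposition}\label{P:Res}
\begin{enumerate}
\item[(a)] The group $H_Q$ is a smooth connected closed subgroup of $\rR_Q(G)$, and $H_Q\times_{\bk^Q}\bk=G_{Q-1}$. In particular $\Delta_Q\subset G(K)$, and $D_n(\Delta_Q)$ is Zariski dense in $G_n$ for $n<Q$. For $Q'\leq Q$, the group $\Delta_Q$ is contained in $\Delta_{Q'}$ and is dense in $H_{Q'}$.
\item[(b)] A local element $g\in H_Q(\laurent{\ok}{z^Q})$ of $\Res_QM$, viewed in $G(\laurent{\ok}{z})$, is a local element of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The matrices of $\Res_QM$ are the images of $\Phi$ and $\Psi$ under the closed embedding $\rR_Q(\GL_r)\subset\GL_{rQ}$ given by the basis $1,t,\dots,t^{Q-1}$. Since
\[
\LL\otimes_{\ok(t)}\LL=\bk\otimes_{\bk^Q}\bigl(\LL^Q\otimes_{\ok(t^Q)}\LL^Q\bigr),
\]
we may view $\widetilde{\Psi}$ as a point of $\rR_Q(G)$, and $H_Q$ is the smallest closed subscheme containing it. This description commutes with extension of the base field, and over $\bk$ the point becomes the one that defines $G_{Q-1}$. The remaining assertions follow from the density of $\Delta_Q$ in $H_Q$ and the surjectivity of the truncation maps.

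(b) The functor $\Res_Q$ is exact and commutes with duals, and $\Res_Q(N\otimes N')$ is a quotient of $\Res_QN\otimes\Res_QN'$. So it maps $\cT_M$ into $\cT_{\Res_QM}$. The isomorphisms $\eta_0$, $\eta_1$ chosen for $\Res_QM$ commute with multiplication by $t$ and with these quotient maps, because both are morphisms. They therefore define $O$-linear tensor isomorphisms on $\cT_M$.
\end{proof}

\section{Rigid analytic trivializations and hyperderivatives}\label{S:RAT}

In this section $E$ is a $t$-module of rank $r$ over $\ok$, and a logarithm is any $u$ with $\Exp_E(u)\in E(\ok)$. Choose $e\geq0$ such that $E$ and the finitely many points $\Exp_E(u)$ under discussion are defined over $k_e=\FF_q(\vartheta)^\sep$, where $\vartheta=\theta^{1/p^e}$. In the theorems of the introduction, $e=0$.

\subsection{Anderson generating functions}

We recall some facts from \cite[\S1.3 and \S4]{NP}. Let $\bmm=(\bmm_1,\dots,\bmm_r)^\tr$ be a $k_e[t]$-basis of $\Mat_{1\times\dim E}(k_e[\tau])$, on which $t$ acts by right multiplication by $\phi_t$. Write $\tau\bmm=\Phi^\tr\bmm$. Then $\det\Phi=cz^{\dim E}$ with $c\neq0$. For a logarithm $u$ put
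\[
\cG_u=\sum_{j\geq0}\Exp_E(\rd\phi_t^{-j-1}u)\,t^j,\qquad\bg_u=\bigl((\tau\bmm_1)(\cG_u),\dots,(\tau\bmm_r)(\cG_u)\bigr),
\]
where $\tau$ acts by twisting. Since $\phi_t(\cG_u)=t\cG_u+\Exp_E(u)$, evaluation at $\cG_u$ is $k_e[t]$-linear modulo $k_e[t]$. The following properties hold.
\begin{itemize}
\item The vector $\bg_u$ converges on $|t|\leq|\theta|$. The vector $\bh_u=\bg_u^{(-1)}\Phi-\bg_u$ has entries in $k_e[t]$, and it vanishes if $u\in\Lambda_E$.
\item As $\lambda$ runs through a basis of $\Lambda_E$, the $\bg_\lambda$ are the rows of $\Psi^{-1}$ for a rigid analytic trivialization $\Psi$ of $\Phi$, which is analytic and invertible on $|t|\leq|\theta|$.
\item We have $\bg_u(\theta)=(\rF_{\delta_1}(u),\dots,\rF_{\delta_r}(u))$, where $(\delta_i)_t=\tau\bmm_i$. For every $\delta$ over $k_e$, the number $\rF_\delta(u)$ is a $k_e$-linear combination of these entries and $1$.
\end{itemize}
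The $t$-motive $M_E$ is the one defined by $\Phi$. By a theorem of Hartl and Juschka \cite{HJ20} it comes from the dual $t$-motive of $E$, so that $\omega_0(M_E)/\omega_1(M_E)=\Lie E$ functorially. We also have $\Hom(M_E,M_{E'})=\bk\otimes_\bA\Hom_{\ok}(E,E')$, by \cite{And86} and \cite[Prop.~3.4.5]{Pap08}.

\begin{lemma}\label{L:Primitive}
Let $E$ be simple with $p\nmid\dim E$. Then $M_E$ has level $1$. If $E$ is defined over $k^\sep$, then it is primitive.
\end{lemma}

\begin{proof}
If the level were at least $p$, all exponents of the elementary divisors of $(\omega_0,\omega_1)$ would be divisible by $p$. But their sum is $\dim E$.

Now let $e=0$. If the center of $\End(M_E)$ is inseparable, it contains an element whose matrix $P$ satisfies $P^p=t$. Torsion points are separable, so $\Psi$ has entries in $\power{k^\sep}{t}$. As $\Psi^{-1}P\Psi\in\Mat_r(\bk)$, the matrix $P$ has entries in $k^\sep(t)$. It therefore acts on the cokernel of $\Phi$ over $\power{k^\sep}{z}$. This is a $k^\sep$-vector space on which $t$ has determinant $\theta^{\dim E}$. So $\theta^{\dim E}$ is a $p$-th power in $k^\sep$, which is false.
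\end{proof}

\begin{lemma}\label{L:Classes}
The map $u\mapsto[\bh_u]\in M_E/(\sigma-1)M_E$ is $\End^0(E)$-linear, and its kernel is $\bk\Lambda_E$.
\end{lemma}

\begin{proof}
Let $f\in\End(E)$ and write $\bmm f=P\bmm$. From $\cG_{\rd f(u)}=f(\cG_u)$ we get $\bg_{\rd f(u)}\equiv\bg_u(P^{(1)})^\tr$ modulo polynomials, and $(P^{(1)})^\tr$ is the matrix of $f$ on $M_E$. This proves linearity, and so the kernel contains $\bk\Lambda_E$.

Suppose that $\bh_u=\bb^{(-1)}\Phi-\bb$ with $\bb$ rational. Then $\bg_u=\bb+\ba\Psi^{-1}$ for a vector $\ba$ over $\bk$. If $\bb$ has a pole at $c$, it has one at $c^q$, so $\bb$ has entries in $\cA$. After multiplying $u$ by a non-zero element of $\bA$ and subtracting a period, we may assume that $\bg_u$ is polynomial. Then $\cG_u$ is polynomial, so $\rd\phi_t^{-j}u\in\Lambda_E$ for large $j$. Since $\Lambda_E$ is discrete, $u=0$.
\end{proof}

\subsection{Hyperderivatives of periods and logarithms}

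Define $\cK_n(E,\cL)$ as in the introduction, with $\pd_\vartheta$ and $k_e$ in place of $\pd_\theta$ and $k^\sep$. Let $D_n^\vartheta$ be the Taylor homomorphism of $\laurent{\FF_q}{1/\vartheta}^\sep$. Let $N_\cL$ be the direct sum of $M_E$ and of the $t$-motives with matrices
\[
\begin{pmatrix}\Phi&0\\ \bh_u&1\end{pmatrix},\qquad\begin{pmatrix}\Psi&0\\ \bg_u\Psi&1\end{pmatrix}\qquad(u\in\cL).
\]
For $e=0$ the comparison in the next proposition is essentially \cite[Thm.~E]{NP}.

\begin{proposition}\label{P:Compare}
For each $n$ there is $C\in\GL_r(\ok[\epsilon]/(\epsilon^{n+1}))$ such that
\begin{equation}\label{E:Compare}
D_n^\vartheta\bigl(\bg_u(\theta)\bigr)=\bg_u(\theta+\epsilon^{p^e})\,C+\bc_u\qquad(u\in\Lambda_E\cup\cL),
\end{equation}
where $\bc_u$ has entries in $\ok[\epsilon]/(\epsilon^{n+1})$ and vanishes for $u\in\Lambda_E$. Moreover
\[
\trdeg_{\ok}\cK_n(E,\cL)=\dim\Gamma_{\rP_{n'}N_\cL},\qquad n'=\lfloor n/p^e\rfloor .
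\]
\end{proposition}

\begin{proof}
For large $j$, the vector $\rd\phi_t^{-j}u$ is the value of the logarithm series at a point of $E(k_e)$. So $u$ and all coefficients of $\bg_u$ lie in one finite separable extension of $\laurent{\FF_q}{1/\vartheta}$, on which $D_n^\vartheta$ is continuous. Choose $i$ with $q^i>n$. Then $D_n^\vartheta$ fixes the coefficients of $\bg_u^{(i)}$ and sends $\theta$ to $\theta+\epsilon^{p^e}$. Hence
\[
D_n^\vartheta\bigl(\bg_u^{(i)}(\theta)\bigr)=\bg_u^{(i)}(\theta+\epsilon^{p^e}).
\]
Iterating the difference equation gives $\bg_u\Phi^{(1)}\cdots\Phi^{(i)}=\bg_u^{(i)}+\bb_u$, where $\bb_u$ has entries in $k_e[t]$ and vanishes for periods. The matrix $\Phi^{(1)}\cdots\Phi^{(i)}$ is invertible at $t=\theta$, and \eqref{E:Compare} follows.

By \eqref{E:Compare}, the field $\cK_n(E,\cL)$ is generated by the entries of $(\pd_t^j\bg_u)(\theta)$ for $j\leq n'$ and $u\in\Lambda_E\cup\cL$. Now apply Theorem~\ref{T:Pap}(b) to $\rP_{n'}N_\cL$.
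\end{proof}

\section{Hyperderivatives of periods and quasi-periods}\label{S:Periods}

In \S\S\ref{S:Roots}--\ref{S:Levels}, $M$ is a $t$-motive whose Galois group $G$ is reductive. We fix $Q>1$ and abbreviate $H=H_Q\times_{\bk^Q}K^Q$, $\Delta=\Delta_Q$ and $\rR=\rR_Q$.

\subsection{Root groups of \texorpdfstring{$H$}{H}}\label{S:Roots}

Let $T_0$ be a maximal torus of $H_Q$ defined over $\bk^Q$. The truncation $H_Q\times\bk=G_{Q-1}\to G$ is surjective with unipotent kernel. It therefore maps $T_0\times\bk$ isomorphically onto a maximal torus $T$ of $G$, and $T_0$ is the maximal torus of $\rR(T)$. Let $U_\alpha\subset G_K$ be the root groups, and put
\[
H_0=H\cap\rR(T_K),\qquad H_\alpha=H\cap\rR(U_\alpha).
\]

The weights of $T_0$ on $\Lie\rR(G_K)$ are $0$ and the roots, with weight spaces $\Lie\rR(T_K)$ and $\Lie\rR(U_\alpha)$. So $H_0$ is the centralizer of $T_0$ in $H$. Similarly, $H_\alpha$ is the subgroup contracted by $\alpha^\vee$ in the centralizer of the torus $(\ker\alpha)^0_{\mathrm{red}}\subset T_0$. By \cite[Prop.~2.1.8]{CGP}, these groups are smooth and connected, and their Lie algebras are the weight spaces of $\Lie H$.

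For any choice of positive roots, let $\cU=\prod_{\alpha<0}U_\alpha\times T_K\times\prod_{\alpha>0}U_\alpha$ be the open cell of $G_K$. Then
\begin{equation}\label{E:Cell}
H\cap\rR(\cU)=\prod_{\alpha<0}H_\alpha\times H_0\times\prod_{\alpha>0}H_\alpha .
\end{equation}
Indeed the left side is integral, and the right side is a closed subscheme of it of the same dimension. Since $\Delta$ is dense in $G_K$, no $H_\alpha$ is trivial.

\begin{lemma}\label{L:Roots}
For each root $\alpha$ there is $Q_\alpha\leq Q$, and there are parametrizations $x_{\pm\alpha}$ of $U_{\pm\alpha}$ coming from a homomorphism $\SL_2\to G_K$, such that
\[
H_{\pm\alpha}(K^Q)=x_{\pm\alpha}(K^{Q_\alpha}),\qquad\alpha^\vee(a^{Q_\alpha})\in\Delta\quad(a\in K^\times).
\]
The function $\alpha\mapsto Q_\alpha$ is invariant under $W$ and $\Gal(K/\bk)$.
\end{lemma}

\begin{proof}
Start with any such parametrizations, and write $H_{\pm\alpha}(K^Q)=x_{\pm\alpha}(V_\pm)$. The subscheme $H_\alpha\subset\rR(\GG_a)$ is stable under $T_0$, and $\alpha:T_0\to\GG_m$ is faithfully flat. So $H_\alpha$ is stable under scalar multiplication by $\GG_m$. Thus $V_+$, and likewise $V_-$, is a non-zero $K^Q$-subspace of $K$.

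Let $a\in V_+$ and $b\in V_-$ be non-zero. If $1+ab\neq0$, then
\[
x_\alpha(a)\,x_{-\alpha}(b)=x_{-\alpha}\Bigl(\frac{b}{1+ab}\Bigr)\,\alpha^\vee(1+ab)\,x_\alpha\Bigl(\frac{a}{1+ab}\Bigr),
\]
and by \eqref{E:Cell} all three factors on the right lie in $\Delta$. Apply this with $cb$ in place of $b$, where $c\in K^Q$, and use
\[
(1+cab)^{-1}=\bigl(1+(cab)^Q\bigr)^{-1}\sum_{0\leq i<Q}(-cab)^i .
\]
Since $K^Q$ is infinite, we may compare coefficients in $c$. We obtain $a(ab)^i\in V_+$ and $b(ab)^i\in V_-$ for $0\leq i<Q$. As $(ab)^Q\in K^Q$, the same holds for all $i\in\ZZ$.

Rescale the parametrizations so that $1\in V_+$. Taking $i=-1$ gives $1\in V_-$. Taking $i=1$ then shows that $V_+=V_-=:V$ and that $a^2V\subset V$ for all $a\in V$. Let $L=K^Q(V)$, and let $L'\subset L$ be generated over $K^Q$ by the squares of the elements of $V$. Then $V$ is an $L'$-vector space with $L'\subset V\subset L$. The fields between $K^Q$ and $K$ are the fields $K^{Q'}$ with $Q'\leq Q$. If $p$ is odd, the identity $2a=(a+1)^2-a^2-1$ gives $L'=L$. If $p=2$, then $L'\supset L^2$, so $[L:L']\leq2$. In both cases $V$ is a field, say $V=K^{Q_\alpha}$. The assertion on $\alpha^\vee$ follows from the middle factor above with $b=1$.

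Finally, $\dim H_\alpha=Q/Q_\alpha$. The groups $H_\alpha$ are permuted by $\Gal(K/\bk)$, and also by the elements $n_\beta=x_\beta(1)x_{-\beta}(-1)x_\beta(1)\in\Delta$, which represent the reflections in $W$. This proves the invariance.
\end{proof}

\subsection{Lower bound on \texorpdfstring{$H$}{H}}

Let $g\in H_Q(\laurent{\ok}{z^Q})$ be a local element of $\Res_QM$. By Proposition~\ref{P:Res}(b) it is also one of $M$.

\begin{proposition}\label{P:Lower}
Let $\mu$ be a Hodge cocharacter, arising from $\iota:K\to O$. Choose the positive roots so that $\langle\alpha,\mu\rangle\leq0$ for $\alpha>0$.
\begin{enumerate}
\item[(a)] There are $h_1,h_2\in H(O^Q)$ such that $h_1gh_2$ lies in $\cU(\laurent{\ok}{z})$ and has torus component $\mu(z)c$ with $c\in T(O)$.
\item[(b)] The homomorphism $\rR(\mu)$ maps $\rR(\GG_m)$ into $H_0$. In particular $\mu(K^\times)\subset\Delta$.
\end{enumerate}
\end{proposition}

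\begin{proof}
(a) Reduction modulo $z$ maps $H(O^Q)\subset G(O)$ onto $G(\ok)$, because $H$ is smooth and $G_{Q-1}\to G$ is surjective. Let $I$ be the kernel of $G(O)\to G(\ok)$. We can then choose $h_1,h_2$ with $h_1gh_2\in I\mu(z)I$. Now $I=I^-I^0I^+$, where the factors are the intersections of $I$ with the three parts of $\cU$. By our choice of positive roots, $\mu(z)^{-1}I^0I^+\mu(z)\subset I$ and $\mu(z)I^-\mu(z)^{-1}\subset I^-$. Therefore
\[
I\mu(z)I=I^-\mu(z)I=I^-\mu(z)I^0I^+ .
\]

(b) Let $\psi$ be the composite of $\rR(\mu)$ with the projection to the affine group $\rR(T_K)/H_0$. By (a) and \eqref{E:Cell}, $\mu(z)c$ is a point of $H_0$. So $\psi(z)$ is the image of $c^{-1}$, and its coordinates lie in $O^Q$.

Extend scalars from $K^Q$ to $K$. Then $\psi$ becomes a homomorphism on $J_{Q-1}\GG_m$, and the point $z$ becomes $z+\epsilon=z(1+\epsilon/z)$. The homomorphism $\psi$ is trivial on the scalars $\GG_m$, since $T_0\subset H_0$. So the $K$-morphism
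\[
\mathbb{A}^1\to(\rR(T_K)/H_0)_K,\qquad a\mapsto\psi(1+a\epsilon),
\]
has coordinates in $O$ at $a=1/z$. These coordinates are polynomials in $a$ over $K$, and $\iota$ sends non-zero elements of $K$ to units of $O$. The polynomials must therefore be constant, which means that $\psi(1+a\epsilon)=1$ identically. Every unit of $\oK[\epsilon]/(\epsilon^Q)$ is a scalar times a product of elements $1+a\epsilon$. Hence $\psi$ is trivial.
\end{proof}

\subsection{Upper bound on \texorpdfstring{$H$}{H}}

Consider the lattice
\begin{equation}\label{E:Y}
Y=Q\,X_*(T)+\sum_\alpha\ZZ\,Q_\alpha\alpha^\vee+\sum_\mu\ZZ\,\mu ,
\end{equation}
where $\mu$ runs through the Hodge cocharacters. It is stable under $W$ and $\Gal(K/\bk)$. By the inclusion $T_0\subset H$, Lemma~\ref{L:Roots} and Proposition~\ref{P:Lower}, we have $\nu(K^\times)\subset\Delta$ for all $\nu\in Y$. Conjugating $x_\alpha(1)$ by $\nu(t)$ gives $t^{\langle\alpha,\nu\rangle}\in K^{Q_\alpha}$. Thus
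\begin{equation}\label{E:Div}
\langle\alpha,Y\rangle\subset Q_\alpha\ZZ .
\end{equation}

It follows that $Y$ is the cocharacter lattice of a reduced root datum with roots $\alpha/Q_\alpha$ and coroots $Q_\alpha\alpha^\vee$. Its reflections are those of $W$, and they permute these roots and coroots because $Q_\alpha$ is $W$-invariant. The inclusion $Y\subset X_*(T)$ is an isogeny of root data. By the existence and isogeny theorems for split reductive groups \cite[Ch.~23]{Mil17}, it comes from an isogeny
\[
\varphi:\tG\to G_K
\]
of split reductive $K$-groups, which has the form $a\mapsto x_\alpha(c_\alpha a^{Q_\alpha})$ on root groups. After composing with an automorphism from the adjoint torus, we may assume that $c_{\pm\alpha}=1$ for the simple roots $\alpha$.

\begin{proposition}\label{P:Upper}
The group $\varphi(\tG(K))$ is contained in $\Delta$ and is Zariski dense in $H$. Consequently $G_n\times_\bk K$ is the image of $J_n\varphi$ for all $n<Q$.
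\end{proposition}

\begin{proof}
The group $\varphi(\tG(K))$ is generated by the groups $\nu(K^\times)$ for $\nu\in Y$ and $x_{\pm\alpha}(K^{Q_\alpha})$ for simple $\alpha$. So it lies in $\Delta$. Let $H'$ be its closure in $H$. It contains $n_\alpha$ for simple $\alpha$, and hence every $H_\beta$. Thus $H'$ is generated by all the $H_\beta$ and the images of $\rR(\nu)$, $\nu\in Y$. This description shows that $H'$ is Galois stable and contains $T_0$. It is also normalized by $H_0$, and so it is normal by \eqref{E:Cell}. The group $H/H'$ is a quotient of $H_0/T_0$, hence unipotent.

Suppose that $H'\neq H$. Then there is a non-zero homomorphism $f:H_Q\to\GG_a$ over $\bk^Q$ that vanishes on $H'$. It defines a non-split extension $N$ of $\one$ by $\one$ in $\cT_{\Res_QM}$. In the decomposition of $h_1gh_2$ in Proposition~\ref{P:Lower}(a), the root components and $\mu(z)$ are points of $H'$. So $c$ is a point of $H$, and it lies in $H(O^Q)$ because $c\in T(O)$. Therefore
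\[
f(g)=f(c)-f(h_1)-f(h_2)\in O^Q .
\]
This says that $\omega_0(N)=\omega_1(N)$. The slopes of $N$ vanish, so $N$ splits by Lemma~\ref{L:Lang}, a contradiction.

The last assertion follows from Proposition~\ref{P:Res}(a), since $D_n(\tG(K))$ is dense in $J_n\tG$.
\end{proof}

\subsection{Levels of simple objects}\label{S:Levels}

We now bound $\varphi$ independently of $Q$. For $\chi\in X^*(T)$, let $L(\chi)$ be the simple $G_K$-module with extreme weight $\chi$. Let $S_\chi$ be the simple object of $\cT_M$ such that $K\otimes S_\chi^B$ is a direct sum of Galois conjugates of $L(\chi)$. Every simple object of $\cT_M$ has this form, and $S_\chi=\one$ only for $\chi=0$.

\begin{lemma}\label{L:Level}
Let $S=S_\chi$ have dimension $r$, and let $Q'\leq Q$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\langle\chi,Y\rangle\subset Q'\ZZ$.
\item[(ii)] $S^{\oplus m}\cong\Fr_{Q'}^*S'$ for some $t$-motive $S'$ and some $1\leq m\leq r$.
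\item[(iii)] $S$ has level at least $Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). It also holds for the conjugates of $\chi$. Each simple summand of $K\otimes S^B$ is then a simple $\tG$-module whose highest weight is divisible by $Q'$. Such a module is a Frobenius twist \cite[II.3.16]{Jan03}. So in a suitable basis of $K\otimes S^B$ the group $\varphi(\tG(K))$ acts by matrices over $K^{Q'}$.

Let $\mathcal{B}\subset\End_\bk(S^B)$ be the $\bk^{Q'}$-linear span of the image of the scheme $H_{Q'}$. As $\varphi(\tG(K))$ is dense in $H_{Q'}$, the space $K^{Q'}\otimes\mathcal{B}$ lies in $\Mat_r(K^{Q'})$ in the above basis. Hence $\bk\otimes_{\bk^{Q'}}\mathcal{B}\to\End_\bk(S^B)$ is injective. Under left multiplication $\End_\bk(S^B)$ is the representation $(S^{\oplus r})^B$, and $\mathcal{B}$ is stable under $H_{Q'}$. So $\mathcal{B}=N^B$ for a non-zero subobject $N\subset\Res_{Q'}(S^{\oplus r})$, and $\ok(t)\otimes N\to S^{\oplus r}$ is injective. Its image is a sum of copies of $S$, which proves (ii).

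Clearly (ii) implies (iii). Assume (iii). Then some $(S^B)^{\oplus m}$ has a $\bk^{Q'}$-form that is stable under $H_{Q'}$. For $\nu\in Y$, the element $\nu(t)\in\Delta\subset\Delta_{Q'}$ acts on this form by a matrix over $K^{Q'}$, and the matrix is diagonalizable over $K$. Its eigenvalues are separable over $K^{Q'}$, so they lie in $K^{Q'}$. One of them is $t^{\langle\chi,\nu\rangle}$, and (i) follows.
\end{proof}

In the next proposition $Q$ varies. The torus $T$ depends on $Q$, but any two choices are conjugate over $K$, compatibly with roots and Hodge cocharacters.

\begin{proposition}\label{P:Bounds}
\begin{enumerate}
\item[(a)] Every simple object $S\neq\one$ of $\cT_M$ has finite level.
\item[(b)] The coroots and the Hodge cocharacters span a subgroup of finite index in $X_*(T)$. The numbers $Q_\alpha$ and $[X_*(T):Y]$ are bounded independently of $Q$.
\item[(c)] For large $Q$, the level of $S_\alpha$ is $Q_\alpha$ if $p$ is odd, and is $Q_\alpha$ or $2Q_\alpha$ if $p=2$.
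\item[(d)] If $M$ is a direct sum of pure $t$-motives and $z^{p-1}\omega_0(M)\subset\omega_1(M)\subset\omega_0(M)$, then every $Q_\alpha$ equals $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that the level is infinite, and let $r=\dim S$. For every $Q$, Lemma~\ref{L:Level} gives $S^{\oplus m}\cong\Fr_Q^*S'$ with $\dim S'\leq r^2$. So the exponents of the elementary divisors of $(\omega_0(S),\omega_1(S))$ are divisible by $Q$, and any non-zero slope of $S$ has absolute value at least $Q/r^2$. Since $Q$ is arbitrary, all exponents and slopes vanish. Lemma~\ref{L:Lang} gives $S=\one$.

(b) If the index were infinite, some $\chi\neq0$ would be orthogonal to all coroots and Hodge cocharacters. Then $\langle\chi,Y\rangle\subset Q\ZZ$ for every $Q$, so $S_\chi$ would have infinite level. Next, \eqref{E:Div} and Lemma~\ref{L:Level} show that $Q_\alpha$ is at most the level of $S_\alpha$. The bound on $[X_*(T):Y]$ now follows from \eqref{E:Y}.

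(c) We have $2Q_\alpha\in\langle\alpha,Y\rangle\subset Q_\alpha\ZZ$. Apply Lemma~\ref{L:Level}.

(d) The weights of a Hodge cocharacter $\mu$ on $M^B$ lie in $[0,p-1]$. Roots are differences of weights of $M^B$, so $|\langle\alpha,\mu\rangle|\leq p-1$. Suppose that $Q_\alpha>1$. By \eqref{E:Div}, $\alpha$ is orthogonal to every Hodge cocharacter. The same is then true on the span of $W\alpha$, which contains the irreducible component of $\alpha$, and on the Galois conjugates of this span.

Let $S^B$ be a composition factor of $\Lie G$ that has $\alpha$ as a weight. All its weights lie in these spans. So the Hodge cocharacters act trivially on $S^B$, and $\omega_0(S)=\omega_1(S)$. If $M=\bigoplus M_j$ with $M_j$ pure, then $\Lie G\subset\bigoplus(M_j\otimes M_j^\vee)^B$, so the slopes of $S$ vanish. Lemma~\ref{L:Lang} gives $S=\one$, a contradiction.
\end{proof}

\subsection{The Galois groups of all prolongations}

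Let now $M$ be any $t$-motive, with $G=\Gamma_M$ of dimension $d$. A \emph{chart with exponents} $Q_1,\dots,Q_d$ consists of a dense open subset $\cU\subset G_K$ and an open immersion $(\xi_1,\dots,\xi_d):\cU\to\mathbb{A}^d_K$ such that, for every $Q'$,
\begin{equation}\label{E:Chart}
\Delta_{Q'}\cap\cU(K)=\bigl\{\gamma\in\cU(K)\ :\ \xi_i(\gamma)\in K^{\min(Q_i,Q')}\text{ for all }i\bigr\}.
\end{equation}
By smoothness, \eqref{E:Chart} says that $H_{Q'}\cap\rR_{Q'}(\cU)$ is the intersection of $\rR_{Q'}(\cU)$ with the linear subspace $\prod K^{\min(Q_i,Q')}$ of $\rR_{Q'}(\mathbb{A}^d)$.

The closure of $D_n(K^{Q_i})$ in $J_n\mathbb{A}^1$ is spanned by the $\epsilon^j$ with $j\leq n$ and $Q_i\mid j$. So by Proposition~\ref{P:Res}(a), the equality \eqref{E:Chart} for one value of $Q'$ implies
\begin{equation}\label{E:Formula}
\dim G_n=\sum_{i=1}^d\left\lceil\frac{n+1}{Q_i}\right\rceil
\end{equation}
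for all $n<Q'$.

\begin{theorem}\label{T:Chart}
\begin{enumerate}
\item[(a)] Let $G$ be reductive, and let $Q_\alpha$, $Y$ and $\varphi$ be the data attached above to a sufficiently large $Q$. Then $M$ has a chart whose exponents are the $Q_\alpha$ and the elementary divisors of $Y$ in $X_*(T)$. Moreover $G_n\times_\bk K$ is the image of $J_n\varphi$ for every $n$.
\item[(b)] Every semisimple $t$-motive has a chart.
\end{enumerate}
In both cases \eqref{E:Formula} holds for every $n\geq0$.
\end{theorem}

\begin{proof}
(a) First let $Q>1$ be arbitrary. On the open cell $\cU$, take as coordinates $\xi_i$ the root coordinates of Lemma~\ref{L:Roots} and a basis of $X^*(T)$ adapted to $Y$. Let $Q_i\leq Q$ be the corresponding numbers $Q_\alpha$ and elementary divisors. The image under $\varphi$ of the $K$-points of the open cell of $\tG$ is the set
\[
\{\gamma\in\cU(K):\xi_i(\gamma)\in K^{Q_i}\text{ for all }i\}.
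\]
By Propositions~\ref{P:Upper} and~\ref{P:Res}(a), this set is dense in $H_{Q'}$ for every $Q'\leq Q$. This proves \eqref{E:Chart} for $Q'\leq Q$, and hence \eqref{E:Formula} for $n<Q$.

By Proposition~\ref{P:Bounds}(b), the exponents have a bound that is independent of $Q$. Take $Q$ larger than this bound. Let $Q'>Q$, and let $Q_i'$ be the exponents attached to $Q'$. Computing $\dim G_{Q-1}$ from both lists gives $\sum1/Q_i'=\sum1/Q_i$. So $\dim H_{Q'}=\sum Q'/Q_i$. Since $\Delta_{Q'}\subset\Delta_Q$, the variety $H_{Q'}\cap\rR_{Q'}(\cU)$ lies in the linear space $\prod K^{Q_i}$, which has this same dimension. Thus \eqref{E:Chart} holds for $Q'$.

A dense subgroup of $G(K)$ is generated by its intersection with $\cU(K)$. Hence $\Delta_{Q'}=\Delta_Q$, and $\varphi(\tG(K))$ is a dense subgroup of $H_{Q'}$. This gives the description of $G_n$ for all $n$.

(b) Choose $Q_0$ such that the geometric unipotent radical of $G$ is defined over $\bk^{1/Q_0}$. Then the unipotent radical of the Galois group of $\Fr_{Q_0}^*M$ is defined over $\bk$, so it acts trivially on simple objects. The semisimplification $M'$ of $\Fr_{Q_0}^*M$ therefore has reductive Galois group. The object $\Res_{Q_0}\Fr_{Q_0}^*M=(M^{[Q_0]})^{\oplus Q_0}$ is semisimple, and $\Res_{Q_0}M'$ is the graded object of a filtration on it. Hence
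\[
\Res_{Q_0}M'\cong(M^{[Q_0]})^{\oplus Q_0}.
\]
The existence of a chart is unaffected by taking several copies or by the isomorphism $x\mapsto x^{Q_0}$. So it suffices to find a chart for the $t^{Q_0}$-motive $\Res_{Q_0}M'$.

By (a), $M'$ has a chart $\cU$ with exponents $Q_i$. The Galois group of $\Res_{Q_0}M'$ is the group $H_{Q_0}$ of $M'$, and its groups $\Delta_{Q'}$ are the groups $\Delta_{Q_0Q'}$ of $M'$. The dense open subset $H_{Q_0}\cap\rR_{Q_0}(\cU)$ is open in the $K^{Q_0}$-linear space $\prod K^{\min(Q_i,Q_0)}$. Choose linear coordinates on each factor. By \eqref{E:Chart} for $Q_0Q'$, they form a chart. A factor with $Q_i\leq Q_0$ contributes $Q_0/Q_i$ coordinates of exponent $1$, and any other factor contributes one coordinate of exponent $Q_i/Q_0$.
\end{proof}

\subsection{Algebraic independence of periods and quasi-periods}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Take a chart for $M=M_E$. Part (c) follows from \eqref{E:Formula} and Proposition~\ref{P:Compare}.

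For (a), identify $K$ with $k^\sep$ by an isomorphism extending $t\mapsto\theta$. Put $L=k_\infty^\sep$ and $\Pi=\Psi(\theta)\in\GL_r(L)$. The field in (a) is $K(\Pi)$. Fix $Q\geq\max Q_i$. Since $L=K\otimes_{K^Q}L^Q$, we may view $\Pi$ as an $L^Q$-point of $\rR_Q(\GL_r)$. Let $X$ be its Zariski closure over $K^Q$. The extension $L^Q/K^Q$ is regular. So $X$ is geometrically integral, it has a $K^Q$-point $a\in\GL_r(K)$, and $X\times\ok\subset J_{Q-1}\GL_r$ is the closure of $D^\theta_{Q-1}(\Pi)$ over $\ok$.

By \eqref{E:Compare} we have $D^\theta_{Q-1}(\Pi)=C^{-1}\Psi(\theta+\epsilon)$. Lemma~\ref{L:Coset}, applied to $\rP_{Q-1}M$, now shows that $X\times\ok$ lies in a single left coset of $G_{Q-1}$. Therefore
\[
\gamma=a^{-1}\Pi\in H_Q(L^Q)\subset G(L).
\]
The field $K(\gamma)=K(\Pi)$ has transcendence degree $d$ over $K$, so $\gamma$ is a generic point of $G_K$. It lies in $\cU$, and $K(\Pi)=K(\xi_1(\gamma),\dots,\xi_d(\gamma))$. By \eqref{E:Chart} we have $\xi_i(\gamma)\in K^{Q_i}\otimes_{K^Q}L^Q=L^{Q_i}$. Writing $\xi_i(\gamma)=y_i^{Q_i}$ proves (a).

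By (a), the field $\cK_n(E)$ is generated over $\ok$ by the numbers $\pd_\theta^j(y_i)^{Q_i}$ with $jQ_i\leq n$. By (c), the number of these generators equals the transcendence degree. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Use the chart of Theorem~\ref{T:Chart}(a), together with Proposition~\ref{P:Bounds}. For large $Q$, the elementary divisors of $Y$ are the $p$-parts of those of $\sum\ZZ Q_\alpha\alpha^\vee+\sum\ZZ\mu$. For part (b), note that $z$ acts on $\omega_0(M_E)/\omega_1(M_E)=\Lie E$ as $\rd\phi_t-\theta$.
\end{proof}

\section{Hyperderivatives of logarithms and quasi-logarithms}\label{S:Logs}

\subsection{Prolongations of filtered \texorpdfstring{$t$}{t}-motives}

Keep the notation of \S\ref{S:Levels}. The Lie algebra of the maximal torus of $\tG$ is $K\otimes Y$. If it acts trivially on $L(\chi)$, then $\langle\chi,Y\rangle\subset p\ZZ$. So Lemma~\ref{L:Level} gives the following implication.
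\begin{equation}\label{E:LevelOne}
\text{If $S_\chi$ has level $1$, then $\Lie\tG$ acts non-trivially on $L(\chi)$.}
\end{equation}

\begin{theorem}\label{T:Filtered}
Let $N$ be a $t$-motive with a finite filtration whose graded object $M=\bigoplus M_i$ has reductive Galois group $G$. Suppose that the maximal central torus $Z$ of $G$ has no common weight on $M_i^B$ and $M_j^B$ for $i\neq j$. Then the kernel $U$ of $\Gamma_N\to G$ is smooth. If every simple quotient of the $\Gamma_N$-module $\Lie U$ corresponds to a $t$-motive of level $1$, then for every $n\geq0$,
\[
\dim\Gamma_{\rP_nN}=\dim\Gamma_{\rP_nM}+(n+1)\dim U .
\]
\end{theorem}

The hypothesis on $Z$ holds, for instance, if the $M_i$ are pure with distinct slopes. In that case the grading of $\cT_M$ by slopes comes from a central cocharacter.

\begin{proof}
Fix $Q>\max(n,1)$. Let $\cH$ and $H$ be the Galois groups of $\Res_QN$ and $\Res_QM$ over $K^Q$. Passing to the graded object defines a surjection $\cH\to H$ with unipotent kernel. The subtorus of $T_0$ corresponding to $Z$ is central in $H$, so it lies in every maximal torus of $H$ and lifts to a torus $Z'\subset\cH$. The weight spaces of $Z'$ are $K$-subspaces of $K\otimes N^B$. By hypothesis they split the filtration, and so they identify $K\otimes N^B$ with $K\otimes M^B$. The centralizer of $Z'$ in $\cH$ respects this splitting and maps onto $H$ \cite[11.14]{Bor91}. Thus $\cH$ contains $H$ as a group of block diagonal matrices.

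Extend scalars to $\oK$ and truncate. For $j\leq n$ we obtain compatible decompositions $\Gamma_{\rP_jN}=G_j\ltimes U_j$ with $U_j\subset J_jU$ and $U_0=U$. In particular $U$ is smooth and $U_j\to U_{j-1}$ is surjective. It remains to show, for $j\geq 1$, that the kernel of this map is all of $\fu=\Lie U$.

The $\oK$-points of the kernel of $\Gamma_{\rP_jN}\to\Gamma_{\rP_{j-1}N}$ form an additive subgroup of $\Lie\Gamma_N$, stable under the adjoint action. By Proposition~\ref{P:Upper} this subgroup contains the vector space $\rd\varphi(\Lie\tG)$. Hence it contains the sum $\fa$ of the conjugates of this space, which is a $\Gamma_N$-submodule. We have $[\fa,\fu]\subset\fa\cap\fu$, so $\Lie\tG$ acts trivially on $\fu/(\fa\cap\fu)$.

If this quotient were non-zero, it would have a simple quotient $\oK\otimes L(\chi)$. Then $S_\chi^B$ would be a quotient of $\Lie U$ over $\bk$, and it would not have level $1$ by \eqref{E:LevelOne}. This contradicts the hypothesis. So $\fu\subset\fa$, as required.
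\end{proof}

\subsection{Algebraic independence of logarithms and quasi-logarithms}\label{S:Ext}

Let $S$ be a $t$-motive with matrices $\Phi$ and $\Psi$ in a basis of a model. A \emph{solution vector} for $S$ is a row vector $\bg$ over $\LL$ such that $\bh=\bg^{(-1)}\Phi-\bg$ has entries in $\cA[1/z]$. As in \S\ref{S:RAT}, it defines an extension of $\one$ by $S$ that is a $t$-motive. The \emph{class} of $\bg$ is the class $[\bh]\in S/(\sigma-1)S$ of this extension.

Suppose that $[\bh]=\sum_i[\bh_iP_i]$, where the $\bh_i$ come from solution vectors $\bg_i$ and the $P_i$ are matrices of endomorphisms. Then $\bg-\sum\bg_iP_i$ is the sum of a rational vector and an element of $S^B$. Hence
\begin{equation}\label{E:Dependent}
\bg\Psi=\sum_i(\bg_i\Psi)(\Psi^{-1}P_i\Psi)+\bb\Psi+\ba ,
\end{equation}
where $\bb$ has entries in $\ok(t)$, while $\ba$ and $\Psi^{-1}P_i\Psi$ have entries in $\bk$.

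\begin{proposition}\label{P:Ext}
Let $S_1,\dots,S_\ell$ be pairwise non-isomorphic primitive $t$-motives of non-zero degree. For each $i$, let $\bg_{i,1},\dots,\bg_{i,w_i}$ be solution vectors for $S_i$ whose classes are linearly independent over $\End(S_i)$. Then the entries of all the vectors $\pd_t^j(\bg_{i,m})$, $j\geq0$, are algebraically independent over the field generated over $\ok(t)$ by the entries of all the matrices $\pd_t^j(\Psi_{S_i})$.
\end{proposition}

\begin{proof}
The vectors $\bg_{i,m}$ together define an extension $N'$ of $\one$ by $M'=\bigoplus S_i^{\oplus w_i}$. Put $N=N'\oplus\bigoplus S_i$, filtered with graded pieces $M'\oplus\bigoplus S_i$ and $\one$. The group $G$ of the graded object is reductive. If $Z$ fixed a non-zero vector of $S_i^B$, it would act trivially on $S_i^B$. Then $G$ would act through a semisimple quotient, so $\det S_i=\one$, and $S_i$ would have degree $0$. Thus the hypothesis on $Z$ in Theorem~\ref{T:Filtered} holds, and $U$ is a smooth $G$-stable subgroup of the vector group $V=(M')^B$.

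We claim that $U$ spans $V$. If not, there is a non-zero morphism $f:M'\to S_i$ such that $f^B$ kills $U$. The pushout of $N'$ along $f$ is then a representation of $G$, and its $Z$-invariants split it. This contradicts the independence of the classes.

For $v\in U(\oK)$, the map $\gamma\mapsto\gamma v-v$ sends $G$ into $U$. Differentiating and using the claim gives $(\Lie G)V\subset\Lie U$. By \eqref{E:LevelOne}, $(\Lie G)S_i^B$ is a non-zero submodule of $S_i^B$, so $(\Lie G)V=V$. Hence $U=V$. Theorem~\ref{T:Filtered} and \eqref{E:DimGn} now show that, for every $n$, the $(n+1)\dim V$ entries of order at most $n$ are algebraically independent over the field generated by the $\pd_t^j(\Psi_{S_i})$ with $j\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
The $t$-motive $M_{E_i}$ has degree $\dim E_i>0$. Choose $w_i$ elements of $\cL_i$ that are independent modulo $\bk\Lambda_{E_i}$. By Lemma~\ref{L:Classes}, their classes are independent and span the classes of the other elements of $\cL_i$. By \eqref{E:Dependent}, these other elements do not enlarge the field in \eqref{E:DimGn} at any order. The theorem now follows from Propositions~\ref{P:Ext} and~\ref{P:Compare}.
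\end{proof}

\subsection{Arbitrary simple factors}\label{S:General}

Let $E_1,\dots,E_\ell$ be any simple $t$-modules over $k^\sep$, with finite sets $\cL_i$ of logarithms. We attach to each $M=M_{E_i}$ a primitive $t$-motive $S$ of positive degree, and to each $u\in\cL_i$ some solution vectors for $S$.

\emph{Case 1: the center of $\End(M)$ is separable.} Let $Q$ be the level of $M$, which is finite by Proposition~\ref{P:Bounds}(a). Then $M^{\oplus m}\cong\Fr_Q^*S$ for some $m$ and $S$. Replacing $S$ by a subobject and decreasing $m$, we may take $S$ simple. It has level $1$ by the maximality of $Q$. The center of $\End(S)$ is separable, because its base change along the $Q$-th power map is the center of $\End(M)$. Regard $\bg_u$ as a solution vector for $\Fr_Q^*S$ through the first summand, and write it as $\sum_{l<Q}t^l\bg_{u,l}^{[Q]}$, where $[Q]$ denotes the entrywise power. The $\bg_{u,l}$ are solution vectors for $S$.

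\emph{Case 2: the center of $\End(M)$ has inseparable degree $Q>1$.} The center then contains $t^{1/Q}$ and is separable over $\bk(t^{1/Q})$. Letting this element act, we obtain $M^{[Q]}=\Res_QS$ for a simple $t$-motive $S$. Its endomorphism ring is that of $M$, and its center is now separable. If some $S^{\oplus m}$ had a $\sigma$-stable $\ok(t^p)$-form $S'$, the projection of $S^{\oplus m}=\bigoplus_{l<p}t^lS'$ onto $S'$ would be an endomorphism of $\Res_QS^{\oplus m}$ that does not commute with $t$. This is impossible, so $S$ is primitive. The vector $\bg_u^{[Q]}\in\LL^Q\otimes\Res_QS=\LL\otimes S$ is a solution vector $\bg_u'$ for $S$.

For each $S$ that occurs, up to isomorphism, choose among these solution vectors a maximal family with independent classes. Let $v_1,v_2,\dots$ be the entries of all the products $\bg\Psi_S$, for $\bg$ in these families. By \eqref{E:Dependent}, each entry of $\bg_u\Psi_M$ in Case~1 has the form $\sum c_bv_b^Q$ with $c_b\in\bk$, modulo the $\ok(t)$-span of $1$ and the entries of $\Psi_M$. To this entry we attach the linear forms
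\begin{equation}\label{E:Forms1}
\sum_b\sum_{iQ\leq j}\pd_t^{j-iQ}(c_b)^{1/Q}\,X_{b,i}\qquad(0\leq j\leq n).
\end{equation}
Likewise each entry of $\bg_u'\Psi_S$ in Case~2 has the form $\sum c_bv_b$, modulo the span of $1$ and the entries of $\Psi_S$. To it we attach the forms
\begin{equation}\label{E:Forms2}
\sum_b\sum_{i\leq j}\pd_t^{j-i}(c_b)\,X_{b,i}\qquad(0\leq j<Q(n+1)).
\end{equation}

\begin{proposition}\label{P:General}
Put $E=\prod E_i$ and $\cL=\bigcup\cL_i$. The transcendence degree of $\cK_n(E,\cL)$ over $\cK_n(E)$ is the rank over $\oK$ of the system of all the forms \eqref{E:Forms1} and \eqref{E:Forms2}.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:Compare} and \eqref{E:DimGn}, we may compute with hyperderivatives in $t$, and we may ignore algebraic extensions. Put $X_{b,i}=\pd_t^i(v_b)$. In Case~1, the $j$-th hyperderivative of $\sum c_bv_b^Q$ is the $Q$-th power of \eqref{E:Forms1}. In Case~2, formula \eqref{E:Components} shows that the hyperderivatives of order at most $n$ of $(\Psi_M,\bg_u)$ and those of order less than $Q(n+1)$ of $(\Psi_S,\bg_u')$ generate fields with the same algebraic closure. The $j$-th hyperderivative of $\sum c_bv_b$ is \eqref{E:Forms2}. In both cases the hyperderivatives of the discarded terms are algebraic over the field of order $n$ for $E$. By Proposition~\ref{P:Ext}, the $X_{b,i}$ are algebraically independent over that field, and the result follows.
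\end{proof}

\section{Drinfeld modules and two examples}\label{S:Drinfeld}

\subsection{Families of Drinfeld modules}\label{S:Families}

\begin{proof}[Proof of Corollary~\ref{C:D}]
The $t$-motive $M_i$ of $\rho_i$ is pure and simple, and $\End(M_i)\cong K_i$ \cite[\S3.3]{CP12}. By Lemma~\ref{L:Primitive} it is primitive, so $K_i$ is separable. By Theorem~\ref{T:C} we may assume that $\cL$ is empty.

Identify $K$ with $k^\sep$. Then $K\otimes M_i^B=\bigoplus_\kappa V_{i,\kappa}$, where $K_i$ acts on $V_{i,\kappa}$ through $\kappa$ and $\dim V_{i,\kappa}=r_i/s_i$. By \cite[Thm.~3.5.4]{CP12}, the Galois group of $M_i$ is the centralizer of $\End(M_i)$, which over $K$ is $\prod_\kappa\GL(V_{i,\kappa})$. The group $G=\Gamma_E$ is reductive and maps onto each of these groups.

The quotient $\omega_0(M_i)/\omega_1(M_i)=\Lie\rho_i$ has dimension one, and $K_i$ acts on it through the inclusion $K_i\subset\ok$. Let $\iota:K\to O$ reduce modulo $z$ to $\gamma^{-1}\in\Gal(k^\sep/k)$. The corresponding Hodge cocharacters then have weights $(1,0,\dots,0)$ on $V_{i,\kappa}$ if $\kappa=\gamma|_{K_i}$, and are trivial on $V_{i,\kappa}$ otherwise.

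We use Goursat's argument to show that $G_K$ contains $\prod\SL(V_{i,\kappa})$. Let $V=V_{i,\kappa}$ have dimension at least $2$. Exactly one almost simple factor of $G_K$ acts non-trivially on $V$, and it maps onto $\SL(V)$ by an isogeny. The differences of distinct weights of $V$ are then $p^a$ times roots, for a single $a\geq 0$. Some Hodge cocharacter takes the value $1$ on such a difference, so $a=0$. The isogeny is therefore central, and hence an isomorphism.

Suppose that the same factor acts non-trivially on $V'=V_{j,\kappa'}$. Then $V'$ is isomorphic to $V\otimes\chi$ or to $V^\vee\otimes\chi$, for a character $\chi$ of $G_K$. In dimension $2$ the second case is an instance of the first. In higher dimension it is impossible, since some Hodge cocharacter would have weights $(c-1,c,\dots,c)$ on $V'$. So $V'\cong V\otimes\chi$. Comparing the smallest weights shows that $\chi$ is orthogonal to every Hodge cocharacter, and Proposition~\ref{P:Bounds}(b) shows that $\chi$ is trivial. Thus $\Hom(M_i,M_j)\neq0$, so $i=j$, and then $\kappa=\kappa'$. Distinct spaces $V_{i,\kappa}$ therefore belong to distinct factors, which proves our assertion.

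It follows that $G_K$ is the inverse image, under the determinants, of a subtorus $T'$ of $\prod_{(i,\kappa)}\GG_m$. The quotient of $X_*(T)$ by the coroot lattice is $X_*(T')$, a saturated sublattice of $\bigoplus_{(i,\kappa)}\ZZ$. The Hodge cocharacters map to the rows of $B$. By Proposition~\ref{P:Bounds}(b), $X_*(T')$ is the saturation of the lattice spanned by these rows. Hence $\dim G=\sum(r_i^2/s_i-s_i)+b$. By Theorem~\ref{T:B}(a),(b), the exponents are $Q_1,\dots,Q_b$ together with $\sum(r_i^2/s_i-s_i)$ exponents equal to $1$.
\end{proof}

\subsection{Inseparable Drinfeld modules}

\begin{corollary}\label{C:Insep}
Let $\rho$ be any Drinfeld module of rank $r$ over $\ok$, with $s=[\End^0(\rho):\bk]$. Let $\cL$ be a finite set of logarithms of $\ok$-points whose span modulo $\bk\Lambda_\rho$ has dimension $w$ over $\End^0(\rho)$. Let $\vartheta=\theta^{1/p^e}$ be as in \S\ref{S:RAT}, and define $\cK_n(\rho,\cL)$ using $\pd_\vartheta$. Then
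\[
\trdeg_{\ok}\cK_n(\rho,\cL)=\left\lceil\frac{n+1}{p^e}\right\rceil\Bigl(\frac{r^2}{s}+rw\Bigr).
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{P:Compare}, we must show that $\dim\Gamma_{\rP_nN_\cL}=(n+1)(r^2/s+rw)$ for all $n$. If $\End^0(\rho)$ is separable, this is the computation of \S\ref{S:Ext} and \S\ref{S:Families}, which used the field of definition only to ensure separability.

Otherwise we are in Case~2 of \S\ref{S:General}. Replacing $\Lambda_\rho$ by $\FF_q[\theta^{1/Q}]\Lambda_\rho$ shows that $\rho$ is isogenous to a Drinfeld $\FF_q[t^{1/Q}]$-module. So $S$ is the $t$-motive of a Drinfeld module of rank $r/Q$ whose endomorphism field is separable of degree $s/Q$. The classes of the vectors $\bg_u'$ still span a space of dimension $w$. By \eqref{E:Components}, order $n$ for $\rho$ corresponds to order $Q(n+1)-1$ for $S$. The dimension is therefore
\[
Q(n+1)\Bigl(\frac{(r/Q)^2}{s/Q}+\frac{r}{Q}\,w\Bigr)=(n+1)\Bigl(\frac{r^2}{s}+rw\Bigr).\qedhere
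\]
\end{proof}

\subsection{Examples}

\begin{example}\label{Ex:Plane}
Let $k'$ be generated over $k$ by roots of $X^p-X=\theta$ and $X^p-X=\theta^{p+1}$. Then $\Gal(k'/k)\cong\FF_p^2$, and the $p+1$ subfields of degree $p$ are totally ramified at infinity. Choose Drinfeld modules $\rho_1,\dots,\rho_{p+1}$ of rank $p$ over $k^\sep$ with complex multiplication by these subfields.

The columns of $B$ are the characteristic functions of the affine lines in $\FF_p^2$. The sum over a class of parallel lines is the constant function $1$. The sum over the lines through a point is $1$ plus $p$ times the characteristic function of that point. So $B$ has rank $p^2$, and its elementary divisors are $1$ or $p$. Modulo $p$, the columns span the same space as the powers of linear forms with exponent less than $p$. This is the space of polynomials of degree less than $p$, which has dimension $\binom{p+1}{2}$. For $E=\prod\rho_i$, Corollary~\ref{C:D} gives
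\[
\trdeg_{\ok}\cK_n(E)=\binom{p+1}{2}(n+1)+\binom{p}{2}\left\lceil\frac{n+1}{p}\right\rceil .
\]
This is smaller than $(n+1)\trdeg_{\ok}\cK_0(E)=(n+1)p^2$ for every $n\geq1$.
\end{example}

\begin{example}\label{Ex:NonSS}
Fix $n_0\geq1$. We construct a non-semisimple $t$-module $E$ over $k$ such that $\trdeg_{\ok}\cK_n(E)=2(n+1)$ for $n\leq n_0$ but not for all $n$. No formula as in Theorem~\ref{T:A}(c) can hold for such an $E$.

Let $Q\geq(n_0+1)^2$ and $m=Q+1$. Put
\[
\Omega=(-\theta)^{-q/(q-1)}\prod_{i\geq1}\bigl(1-t/\theta^{q^i}\bigr),\qquad f_j=\sum_{i\geq1}\bigl(t-\theta^{q^i}\bigr)^{-j}.
\]
Then $\Omega^{(-1)}=z\Omega$ and $f_j^{(-1)}=f_j+z^{-j}$. So the matrices
\[
\Phi=\begin{pmatrix}z^m&0\\1&z^m\end{pmatrix},\qquad\Psi=\Omega^m\begin{pmatrix}1&0\\f_m&1\end{pmatrix}
\]
satisfy $\Psi^{(-1)}=\Phi\Psi$. By \cite{And86} they define a uniformizable extension $E$ of the $m$-th tensor power of the Carlitz module by itself.

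The functions $\pd_t^j(\Omega)$, $j\geq 0$, are algebraically independent over $\ok(t)$, by \cite{Mau18} or by Theorem~\ref{T:Chart}. The quotients $\pd_t^j(\Omega)/\Omega$ are the elementary symmetric functions of the $(t-\theta^{q^i})^{-1}$, and the $f_j$ are their power sums. By Newton's identities, $f_j$ equals $\pm j\,\pd_t^j(\Omega)/\Omega$ plus a polynomial in the quotients of lower order. In particular $\trdeg_{\ok}\cK_n(E)\leq n+m+1$ for all $n$, which is less than $2(n+1)$ once $n\geq m$.

For $j\leq n_0$, write $m+j=p^{a_j}m_j$ with $p\nmid m_j$. Then $p^{a_j}$ divides $j+1$, so $m_j>n_0$. The $m_j$ are distinct, because $Q<m+j<2Q$. Since $\binom{Q+j}{j}\equiv1\pmod p$, we have
\[
\pd_t^j(f_m)=\pm f_{m+j}=\pm f_{m_j}^{\,p^{a_j}} .
\]
By Newton's identities, and because $p\nmid m$, the functions $\pd_t^j(\Omega^m)$ and $\pd_t^j(f_m)$ with $j\leq n_0$ are algebraically independent. Proposition~\ref{P:Compare} gives $\trdeg_{\ok}\cK_n(E)=2(n+1)$ for $n\leq n_0$.
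\end{example}

\end{document}
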